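\documentclass[reqno]{amsart}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
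\newcommand{\rL}{\mathrm{L}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\vnt}{\mathbin{\overline{\otimes}}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title[Bi-Free Entropy: Determinants]{Microstate Bi-Free Entropy, Determinants,\\ and a Grothendieck Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L54, 46L53, 60B20, 94A17}
\keywords{bi-free probability, entropy, Fuglede--Kadison determinant, factorizable maps}

\begin{abstract}
We bound the microstate bi-free entropy of systems with any number of left and right variables from both sides by Fuglede--Kadison determinants. Let $\tau$ be the product of the left and right marginals of a tracially bi-partite distribution $\varphi$, and let $\rho_\varphi$ be the density of $\varphi$ with respect to $\tau$. The bi-free entropy falls short of the sum of the two free entropies by at least $-\frac12\log\Delta(\rho_\varphi)$. Conversely, if $\varphi=\frac14\psi+\frac34\tau$ with $\psi$ a tempered distribution, then it falls short by at most $-\log\Delta(\rho_\psi)$. The constants $\frac12$ and $\frac34$ are both optimal. As applications, we determine which tempered correspondences carry a distribution of finite entropy, find the exact amount of depolarizing noise that makes every unital quantum channel factorizable, and prove a Grothendieck inequality at every temperature for quadratic integrals over the unitary group.
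\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

Voiculescu's microstate free entropy \cite{V1994} measures the volume of the matrix tuples that approximate a given tuple of operators. For one operator it is a logarithmic energy. For several operators there is no such formula, and the applications to von Neumann algebras, such as \cite{V1996, G1998, H2018}, rest on estimates. Lower bounds are the harder ones to obtain. The non-microstate entropy does not supply them, since it can be strictly larger even when the microstate entropy is finite \cite{O2026, J2026}.

Bi-free probability \cite{V2014} treats a left and a right action at once. Charlesworth and Skoufranis \cite{CS2019} defined a microstate entropy $\chi(\bX\sqcup\bY)$ for a tuple $\bX$ of left variables and a tuple $\bY$ of right variables. They proved that it is at most $\chi(\bX)+\chi(\bY)$ and computed it for the bi-free central limit distributions. They asked for an integration formula for a pair of variables \cite[Question 10.3]{CS2019}, and whether this entropy says anything about von Neumann algebras. The obstacle is to find the Haar measure of the unitaries $U$ for which all the numbers $\tau_d(U^*p(\bA)Uq(\bB))$ are close to prescribed values. The spherical integrals of \cite{GZ2002} control a single number of this form, and the expansions of \cite{CGM2009} apply to a fixed polynomial interaction at small coupling.

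In this paper we show that, for any number of variables, this measure is governed by a determinant. Let $\fM$ and $\fN$ be the von Neumann algebras generated by $\bX$ and $\bY$, and let $\tau$ be the product of their traces. The joint distribution $\varphi$ has a density $\rho_\varphi\in L^1(\fM\vnt\fN)$ with respect to $\tau$, and in general also a singular part. Put $\Lambda(\varphi)=-\log\Delta(\rho_\varphi)$, where $\Delta$ is the Fuglede--Kadison determinant. We prove that every system satisfies
\begin{equation}\label{eq:intro-upper}
\chi(\bX\sqcup\bY)\le\chi(\bX)+\chi(\bY)-\tfrac12\Lambda(\varphi).
\end{equation}
In the other direction, let $\psi$ be any tempered distribution with the given marginals. This includes every $\psi$ without singular part, and every $\psi$ at all if one of the two algebras is amenable. We prove that
\begin{equation}\label{eq:intro-lower}
\varphi=\tfrac14\psi+\tfrac34\tau\qquad\Longrightarrow\qquad
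\chi^\omega(\bX\sqcup\bY)\ge\chi^\omega(\bX)+\chi^\omega(\bY)-\Lambda(\psi),
\end{equation}
where $\chi^\omega$ is the entropy along an ultrafilter. Thus, among tempered distributions, the sublevel sets of the entropy deficit are trapped between those of the explicit convex function $\Lambda$, up to a contraction of ratio $\frac14$ towards $\tau$. We do not obtain an exact formula. However, the constant $\frac12$ is optimal and so is the ratio $\frac14$. For any larger ratio the contracted distribution may have no microstates, even though its density is bounded and invertible.

The closest earlier result is due to Austin \cite{A2024}. He showed that the volume of the \emph{vectors} that approximately realize a positive functional in a sequence of finite-dimensional representations is given by the determinant of its absolutely continuous part, provided such vectors exist. Here the vector has to be a unitary matrix, and this accounts for both constants. Our proof of \eqref{eq:intro-upper} uses the heat flow in the manner of Carlen, Lieb and Loss \cite{CLL2004}. The proof of \eqref{eq:intro-lower} rounds a Gaussian matrix to a unitary. This idea comes from work on Grothendieck inequalities \cite{H1985, NRV2014}, and our rule is a matrix version of the one of Charikar and Wirth \cite{CW2004}. That a distribution can fail to have microstates for algebraic reasons goes back to the non-factorizable maps of Haagerup and Musat \cite{HM2011}.

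Section \ref{sec:Defn} sets up the determinant and reduces the entropy to a question about one unitary matrix. Section \ref{sec:Upper} proves \eqref{eq:intro-upper} (Theorem \ref{thm:upper}) from an entropy inequality on the unitary group. Section \ref{sec:Lower} proves \eqref{eq:intro-lower} (Theorem \ref{thm:lower}). It follows that the entropy deficit is comparable to $\Lambda(\varphi)$ whenever $\varphi$ is tempered and $\varphi\ge\delta\tau$ with $\delta>\frac34$ (Theorem \ref{thm:two-sided}).

In Section \ref{sec:Optimal} both constants are shown to be optimal. This also identifies $\frac34$ as the exact proportion of depolarizing noise that makes every unital quantum channel, in every dimension, factorizable (Corollary \ref{cor:channels}).

In Section \ref{sec:Pairs} we turn to pairs of von Neumann algebras. A tempered correspondence carries a distribution of finite entropy exactly when it contains the coarse correspondence, up to multiplicity (Theorem \ref{thm:correspondence}). Our estimates are also transferred there to ordinary free entropy. Section \ref{sec:Integrals} treats unitary matrix integrals, and Section \ref{sec:Ques} lists some remaining problems.

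\section{Definitions and Basic Properties}
\label{sec:Defn}

Throughout, $\bX=(X_1,\ldots,X_n)$ and $\bY=(Y_1,\ldots,Y_m)$ are tuples of self-adjoint operators in a C$^*$-non-commutative probability space with state $\varphi$. We assume that they form a \emph{tracially bi-partite} system. This means that each $X_i$ commutes with each $Y_j$, and that $\varphi$ is tracial on the algebra generated by either tuple. We fix a number $R$ larger than the norms of all these operators. We write $\M_d$ for the $d\times d$ matrices, $\tau_d$ for the normalized trace, and $\gamma_d$ for the Haar probability measure on the unitary group $U(d)$.

\begin{defn}[\cite{CS2019}]
Let $\Gamma_R(\bX\sqcup\bY;M,d,\epsilon)$ consist of the tuples $(\bA,\bB)$ of $n+m$ self-adjoint matrices in $\M_d$ of norm at most $R$ that satisfy
\[
\left|\varphi(X_{i_1}\cdots X_{i_p}Y_{j_1}\cdots Y_{j_q})-\tau_d(A_{i_1}\cdots A_{i_p}B_{j_q}\cdots B_{j_1})\right|<\epsilon
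\]
whenever $p+q\le M$. With volume taken for the Hilbert--Schmidt norm, the \emph{microstate bi-free entropy} is
\[
\chi(\bX\sqcup\bY)=\inf_{M,\epsilon}\ \limsup_{d\to\infty}\left(\frac1{d^2}\log\mathrm{vol}\,\Gamma_R(\bX\sqcup\bY;M,d,\epsilon)+\frac{n+m}2\log d\right).
\]
For a free ultrafilter $\omega$, we define $\chi^\omega$ by taking the limit along $\omega$ in place of the $\limsup$.
\end{defn}

By \cite[Section 2]{CS2019}, the entropy is less than $+\infty$, does not depend on $R$, and is the free entropy of one tuple when the other is empty. We assume that $\bX$ and $\bY$ separately have microstates of every order. Otherwise both sides of \eqref{eq:intro-upper} and \eqref{eq:intro-lower} are $-\infty$.

It is convenient to regard distributions as states on one C$^*$-algebra. Let $\B_\ell$ and $\B_r$ be the universal unital C$^*$-algebras generated by $n$ and by $m$ self-adjoint elements of norm at most $R$, and let $\B=\B_\ell\otimes_{\max}\B_r$. The joint distribution is a state on $\B$, which we again call $\varphi$. Its restrictions to $\B_\ell$ and $\B_r$ are traces, and we let $\fM$ and $\fN$ be the von Neumann algebras of their GNS representations. We write $\tau$ for each of these traces and for their product, and $\cS$ for the set of all states on $\B$ with these two restrictions. Every element of $\cS$ is the distribution of a tracially bi-partite system with the same marginals.

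For $\psi\in\cS$, the GNS space $\cH_\psi$ carries commuting normal representations of $\fM$ and $\fN$. We call any separable Hilbert space with such a pair of representations a \emph{correspondence}. The \emph{coarse} correspondence is $\cH_\tau=L^2(\fM\vnt\fN)$. A correspondence is \emph{tempered} if the action of the algebraic tensor product $\fM\odot\fN$ is continuous for the minimal norm, and $\psi$ is \emph{tempered} if $\cH_\psi$ is. Normal states on $\fM\vnt\fN$ are tempered. If $\fM$ or $\fN$ is amenable, then every correspondence is tempered \cite{C1976, EL1977}.

\begin{defn}
Let $z$ be the central projection of $\B^{**}$ that supports the GNS representation of $\tau$, so that $z\B^{**}=\fM\vnt\fN$. The \emph{density} of $\psi\in\cS$ is the positive element $\rho_\psi\in L^1(\fM\vnt\fN)$ with $\psi(z\,\cdot)=\tau(\rho_\psi\,\cdot)$. We put
\[
\Lambda(\psi)=-\log\Delta(\rho_\psi)=-\tau(\log\rho_\psi).
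\]
Since $\tau(\rho_\psi)\le1$, we have $\Lambda(\psi)\in[0,\infty]$.
\end{defn}

For a pair $(X,Y)$ with joint law $\mu$, the density is the Radon--Nikodym derivative $f$ of the absolutely continuous part of $\mu$ with respect to $\mu_X\otimes\mu_Y$. In that case $\Lambda(\varphi)=-\iint\log f\,d\mu_X\,d\mu_Y$.

We need one half of a standard variational formula for the determinant (compare \cite{A2024}).

\begin{lem}\label{lem:variational}
If $\kappa<\Lambda(\varphi)$, then there is a positive invertible $t\in\B$ with $\varphi(t)-1-\tau(\log t)<-\kappa$.
\end{lem}

\begin{proof}
For $\epsilon>0$, consider $t_\epsilon=z(\rho_\varphi+\epsilon)^{-1}+\epsilon\in\B^{**}$. Then $\varphi(t_\epsilon)\le1+\epsilon$ and $-\tau(\log t_\epsilon)\le\tau(\log(\rho_\varphi+\epsilon))$. The last quantity decreases to $-\Lambda(\varphi)$ as $\epsilon\to0$, so the inequality holds for some $t_\epsilon$. By Kaplansky's density theorem, $t_\epsilon$ is a strong limit of self-adjoint elements of $\B$ with spectrum in $[\epsilon,\epsilon+\epsilon^{-1}]$. Their logarithms converge strongly as well, so one of them will do.
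\end{proof}

Next we isolate the relative position of the left and right microstates. Give $\M_d$ the inner product $\ang{A,B}=\tau_d(A^*B)$, and let $\rL(A)$ and $\rR(B)$ denote left and right multiplication. We write $\Tr$ for the unnormalized trace of an operator on the $d^2$-dimensional space $\M_d$, so that $\Tr(\rL(A)\rR(B))=d^2\tau_d(A)\tau_d(B)$.

A tuple $(\bA,\bB)$ of self-adjoint matrices of norm at most $R$ defines a representation $\pi_d$ of $\B$ on $\M_d$, which sends the generators to $\rL(A_i)$ and $\rR(B_j)$. For $a\in\B_\ell$ and $b\in\B_r$ we write $\pi_d(a\otimes b)=\rL(\hat a)\rR(\hat b)$, where $a\mapsto\hat a$ is a homomorphism and $b\mapsto\hat b$ is an anti-homomorphism. Each $U\in U(d)$ gives a state
\[
\varphi_U(t)=\ang{U,\pi_d(t)U},\qquad\text{so that}\qquad\varphi_U(a\otimes b)=\tau_d(U^*\hat aU\hat b).
\]
This is the bi-free distribution of $(U^*\bA U,\bB)$. For a set $O$ of states on $\B$, let $\Omega_d(O)=\{U\in U(d)\mid\varphi_U\in O\}$.

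\begin{defn}
An \emph{approximating sequence} is a choice of $(\bA,\bB)$ for each $d$ in an infinite subset of $\bN$ such that, for all $M$ and $\epsilon$, eventually $\bA\in\Gamma_R(\bX\sqcup\emptyset;M,d,\epsilon)$ and $\bB\in\Gamma_R(\emptyset\sqcup\bY;M,d,\epsilon)$. We define
\begin{align*}
I_-(\varphi)&=\sup_O\ \inf\ \liminf_{d}\ -d^{-2}\log\gamma_d(\Omega_d(O)),\\
I_+(\varphi)&=\sup_O\ \sup\ \limsup_{d}\ -d^{-2}\log\gamma_d(\Omega_d(O)).
\end{align*}
Here $O$ runs over the weak$^*$ open neighbourhoods of $\varphi$, and the inner infimum and supremum are over all approximating sequences.
\end{defn}

Clearly $0\le I_-\le I_+$. The quantity $-I_-(\varphi)$ is the orbital bi-free entropy of $\bX\sqcup\emptyset$ and $\emptyset\sqcup\bY$ from \cite[Section 5]{CS2019}, which is modelled on \cite{HMU2009, U2014}. Along any approximating sequence,
\begin{equation}\label{eq:trace}
d^{-2}\,\Tr(\pi_d(t))\to\tau(t)\qquad\text{for all }t\in\B.
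\end{equation}

\begin{prop}\label{prop:fubini}
We have $\chi(\bX\sqcup\bY)\le\chi(\bX)+\chi(\bY)-I_-(\varphi)$ and
\[
I_-(\varphi)\le\chi^\omega(\bX)+\chi^\omega(\bY)-\chi^\omega(\bX\sqcup\bY)\le I_+(\varphi),
\]
the latter provided that $\chi^\omega(\bX)$ and $\chi^\omega(\bY)$ are finite. If $\chi(\bY)$ is unchanged when the $\limsup$ in its definition is replaced by a $\liminf$, then also $\chi(\bX\sqcup\bY)\ge\chi(\bX)+\chi(\bY)-I_+(\varphi)$.
\end{prop}

\begin{proof}
Let $O_{M,\epsilon}$ be the set of states whose moments of order at most $M$ are within $\epsilon$ of those of $\varphi$. These sets form a neighbourhood base at $\varphi$. Since volume is invariant under unitary conjugation,
\begin{equation}\label{eq:fubini}
\mathrm{vol}\,\Gamma_R(\bX\sqcup\bY;M,d,\epsilon)=\iint\gamma_d(\Omega_d(O_{M,\epsilon}))\,d\bA\,d\bB,
\end{equation}
where $\bA$ and $\bB$ range over the $(M,\epsilon)$-microstates of the two marginals.

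Let $\kappa>I_+(\varphi)$, and fix $M$ and $\epsilon$. There are $M'\ge M$ and $\epsilon'\le\epsilon$ such that, for all large $d$, the integrand is at least $e^{-\kappa d^2}$ at all $(M',\epsilon')$-microstates of the marginals. Indeed, if there were none, then counterexamples for $M'\to\infty$ and $\epsilon'\to0$ would form an approximating sequence contradicting $\kappa>I_+(\varphi)$. In the same way, if $\kappa<I_-(\varphi)$, then the integrand is at most $e^{-\kappa d^2}$ once $M$ and $d$ are large and $\epsilon$ is small. Inserting these two bounds in \eqref{eq:fubini} gives all the claims.
\end{proof}

\section{An Upper Bound}
\label{sec:Upper}

Among probability measures on $\bC^k$ with a given covariance, the Gaussian has the largest entropy, and this entropy is a log-determinant. The unitary group has half the real dimension of $\M_d$, and we begin by showing that the same bound holds there with a factor $\frac12$. Write $D(\cdot\,\|\,\cdot)$ for relative entropy.

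\begin{lem}\label{lem:heat}
Let $\nu$ be a probability measure on $U(d)$. Define a positive operator $\Sigma$ on $\M_d$ by requiring that $\Tr(T\Sigma)=d^2\int\ang{U,TU}\,d\nu(U)$ for all operators $T$ on $\M_d$. Then
\[
D(\nu\,\|\,\gamma_d)\ge-\tfrac12\log\det\Sigma.
\]
\end{lem}

\begin{proof}
Let $(E_k)_{k=1}^{d^2}$ be an orthonormal basis of the real space of skew-adjoint matrices. Then $\sum_kE_k^2=-d^2I_d$, and $(UE_k)_k$ is an orthonormal basis of the complex space $\M_d$ for each unitary $U$. Let $\partial_k$ denote differentiation along $s\mapsto Ue^{sE_k}$. For an operator $T$ on $\M_d$, put $v_k(U)=\ang{UE_k,TU}$. Then
\begin{equation}\label{eq:div}
\sum_k|v_k|^2=\ang{U,T^*TU},\qquad
\sum_k\partial_kv_k=\Tr(T)-d^2\ang{U,TU}=\frac12\sum_k\partial_k^2\ang{U,TU}.
\end{equation}

Let $\nu_s=p_s\gamma_d$ be the evolution of $\nu$ under the heat equation $\dot p_s=\sum_k\partial_k^2p_s$, and let $\Sigma_s$ be the corresponding operator. By \eqref{eq:div}, $\dot\Sigma_s=2d^2(1-\Sigma_s)$. Hence $\Sigma_s$ is invertible for $s>0$, it tends to $1$, and
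\[
\frac{d}{ds}\log\det\Sigma_s=2d^2h_s,\qquad\text{where }h_s=\Tr(\Sigma_s^{-1}-1)\ge0.
\]
On the other hand, $\frac d{ds}D(\nu_s\,\|\,\gamma_d)=-J_s$, where $J_s=\int\sum_k(\partial_kp_s)^2p_s^{-1}\,d\gamma_d$. Integration by parts, \eqref{eq:div} and the Cauchy--Schwarz inequality give
\[
|\Tr(T(1-\Sigma_s))|^2=\Big|\int\sum_kv_k\,\partial_kp_s\,d\gamma_d\Big|^2\le J_s\,d^{-2}\,\Tr(T^*T\Sigma_s).
\]
Take $T=\Sigma_s^{-1}-1$. Since $\Tr(\Sigma_s)=d^2$, both traces in this inequality equal $h_s$. Therefore $J_s\ge d^2h_s=\frac12\frac d{ds}\log\det\Sigma_s$. Integrating from $s$ to $\infty$, we obtain
\[
D(\nu\,\|\,\gamma_d)\ge D(\nu_s\,\|\,\gamma_d)\ge-\tfrac12\log\det\Sigma_s.
\]
Now let $s\to0$.
\end{proof}

\begin{thm}\label{thm:upper}
Every tracially bi-partite system satisfies $I_-(\varphi)\ge\frac12\Lambda(\varphi)$. In particular,
\[
\chi(\bX\sqcup\bY)\le\chi(\bX)+\chi(\bY)+\tfrac12\log\Delta(\rho_\varphi).
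\]
\end{thm}

\begin{proof}
Let $\kappa<\Lambda(\varphi)$ and choose $t$ as in Lemma \ref{lem:variational}. Then the set $O$ of states $\varphi'$ with $\varphi'(t)<1+\tau(\log t)-\kappa$ is a neighbourhood of $\varphi$. Fix an approximating sequence and put $T=\pi_d(t)$.

If $\Omega_d(O)$ has positive measure, apply Lemma \ref{lem:heat} to the normalized restriction of $\gamma_d$ to this set. Its relative entropy is $-\log\gamma_d(\Omega_d(O))$. Applying $\log x\le x-1$ to the operator $T^{1/2}\Sigma T^{1/2}$, we get
\[
2\log\gamma_d(\Omega_d(O))\le\log\det\Sigma\le\Tr(T\Sigma)-d^2-\Tr(\log T)\le d^2(\tau(\log t)-\kappa)-\Tr(\pi_d(\log t)).
\]
By \eqref{eq:trace}, the right-hand side is $-\kappa d^2+o(d^2)$. Thus $I_-(\varphi)\ge\kappa/2$. The second claim follows from Proposition \ref{prop:fubini}.
\end{proof}

The Talagrand inequality of \cite[Section 6]{CS2019} bounds a Wasserstein distance by the orbital entropy. For the relative position of the two faces, we can bound the norm distance.

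\begin{cor}
We have $\|\varphi-\tau\|\le2\sqrt{I_-(\varphi)}$ in the norm of $\B^*$.
\end{cor}

\begin{proof}
The norm equals $\|\rho_\varphi-1\|_1+1-\tau(\rho_\varphi)$. Let $\mu$ be the spectral distribution of $\rho_\varphi$, and let $\mu'$ be the probability measure $x\,d\mu(x)+(1-\tau(\rho_\varphi))\delta_\infty$. Then $\|\varphi-\tau\|=\|\mu-\mu'\|$ and $\Lambda(\varphi)=D(\mu\,\|\,\mu')$. Pinsker's inequality gives $\|\varphi-\tau\|^2\le2\Lambda(\varphi)$.
\end{proof}

\begin{rem}
If a pair $(X,Y)$ has finite bi-free entropy, then Theorem \ref{thm:upper} shows that the support of its law is a product of two infinite compact sets. A non-trivial shear of such a set is not a product. Hence $\chi(X\sqcup Y+cX)=-\infty$ for every $c\ne0$. So there is no change of variables formula that mixes left and right variables, which answers \cite[Question 10.2]{CS2019}.
\end{rem}

\section{A Lower Bound}
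\label{sec:Lower}

We now construct microstates in quantity. The construction works for every approximating sequence. This is why it bounds the bi-free entropy itself, and not only its orbital version.

\begin{thm}\label{thm:lower}
Let $\psi\in\cS$ be tempered and let $\varphi=\frac14\psi+\frac34\tau$. Then
\[
I_+(\varphi)\le\Lambda(\psi).
\]
Moreover, even if $\Lambda(\psi)=\infty$, the sets $\Omega_d(O)$ are eventually non-empty for every neighbourhood $O$ of $\varphi$ and every approximating sequence.
\end{thm}

The plan is to realize $\psi$ by a Gaussian matrix $V$. Its singular values will lie asymptotically in $[0,2]$, so $V/2$ is nearly a contraction, and it is therefore nearly the mean of a random unitary. The mean contributes $\frac14\psi$ to the distribution, and we arrange for the fluctuations to contribute $\frac34\tau$.

We first reduce to simple densities. Call $\sigma\in\B_\ell\odot\B_r$ an \emph{elementary density} if it is positive and invertible in $\B$ and $\tau(\sigma\,\cdot)\in\cS$.

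\begin{lem}\label{lem:approx}
Let $\psi\in\cS$ be tempered, let $O$ be a neighbourhood of $\psi$, and let $\eta>0$. Then there is an elementary density $\sigma$ with $\tau(\sigma\,\cdot)\in O$ and $-\tau(\log\sigma)\le\Lambda(\psi)+\eta$.
\end{lem}

\begin{proof}
The functional $\psi-\tau(\rho_\psi\,\cdot)$ is a vector functional on $\cH_\psi$, so it is a positive functional on $\fM\otimes_{\min}\fN$. It is therefore a weak$^*$ limit of normal positive functionals on $\fM\vnt\fN$ of the same mass. Adding $\rho_\psi$ to their densities gives a net of densities of trace one that dominate $\rho_\psi$ and converge to $\psi$. Their conditional expectations onto $\fM$ and $\fN$ converge weakly to $(1,1)$ in $L^1(\fM)\oplus L^1(\fN)$.

Taking convex combinations, by Mazur's theorem we obtain a sequence $h_j\ge\rho_\psi$ of trace one such that $\tau(h_j\,\cdot)\to\psi$ on $\B$ and both conditional expectations of $h_j$ tend to $1$ in $L^1$-norm. By approximating $h_j^{1/2}$ in $L^2$, choose $\xi_j\in\B_\ell\odot\B_r$ such that $u_j=\xi_j^*\xi_j$ has trace one and $\|u_j-h_j\|_1\to0$.

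We now correct the marginals. Let $a_j=(\id\otimes\tau)(u_j)$ and $b_j=(\tau\otimes\id)(u_j)$, and put
\[
g_j=\max(a_j,1)^{-1/2}\otimes\max(b_j,1)^{-1/2},\qquad v_j=g_ju_jg_j.
\]
Then $a_j'=(\id\otimes\tau)(v_j)$ and $b_j'=(\tau\otimes\id)(v_j)$ are at most $1$. We have $(1-xy)^2\le(1-x)+(1-y)$ for $x,y\in[0,1]$, and $x(1-x^{-1/2})\le x-1$ for $x\ge1$. Hence
\[
\|v_j-u_j\|_1^2\le4\tau(u_j(1-g_j)^2)\le4\|a_j-1\|_1+4\|b_j-1\|_1\to0.
\]
Define
\[
\sigma_j=v_j+\frac{(1-a_j')\otimes(1-b_j')}{1-\tau(v_j)},
\]
omitting the second term if $\tau(v_j)=1$. Then $\sigma_j\ge0$, $\tau(\sigma_j\,\cdot)\in\cS$, and $\|\sigma_j-h_j\|_1\to0$.

Finally, let $\sigma=(1-\epsilon)\sigma_j+\epsilon$. This is an elementary density, and $\tau(\sigma\,\cdot)\in O$ if $\epsilon$ is small and $j$ is large. On the positive cone of $L^1$, the function $x\mapsto\tau(\log(x+\epsilon))$ is increasing and $\epsilon^{-1}$-Lipschitz. Together with the concavity of the logarithm, this gives
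\[
\tau(\log\sigma)\ge\tau\big(\log((1-\epsilon)\rho_\psi+\epsilon)\big)-\epsilon^{-1}\|\sigma_j-h_j\|_1\ge-\Lambda(\psi)-\epsilon^{-1}\|\sigma_j-h_j\|_1.
\]
Fix $\epsilon$ and take $j$ large.
\end{proof}

For the next two lemmas, fix an elementary density $\sigma=\sum_sa_s\otimes b_s$ and an approximating sequence. Let $G$ be a $d\times d$ matrix of independent complex Gaussian entries of variance $1/d$, and put
\[
\Sigma=\pi_d(\sigma),\qquad V=\Sigma^{1/2}(G).
\]
Thus $\bE\ang{V,TV}=d^{-2}\Tr(T\Sigma)$ for every operator $T$ on $\M_d$. Let $q$ be the quarter-circle law $\pi^{-1}\sqrt{4-x^2}\,dx$ on $[0,2]$. Its even moments are the Catalan numbers $C_j$. The following computation is of the kind familiar for Gaussian band matrices \cite{S1996}.

\begin{lem}\label{lem:gaussian}
Let $a\in\B_\ell$ and $b\in\B_r$. The following limits hold in probability:
\begin{enumerate}
\item $\ang{V,\pi_d(a\otimes b)V}\to\tau(\sigma(a\otimes b))$;
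\item $\tau_d(\hat a(VV^*)^j)\to C_j\tau(a)$ and $\tau_d(\hat b(V^*V)^j)\to C_j\tau(b)$ for all $j\ge0$;
\item $\tau_d(\hat b\,1_J(|V|))\to q(J)\tau(b)$ for every interval $J$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\Sigma\le\|\sigma\|$, adding a suitable independent centred Gaussian matrix to $V$ produces a copy of $\|\sigma\|^{1/2}G$. By Jensen's inequality, every moment of $\|V\|$ is therefore bounded uniformly in $d$. By the Gaussian Poincar\'e inequality, the normalized trace of any word in $V$, $V^*$ and uniformly bounded deterministic matrices has variance $O(d^{-2})$. So in (1) and (2) it is enough to compute expectations, and expectations of products of traces factor in the limit. Part (1) now follows from \eqref{eq:trace}.

For a deterministic matrix $F$, the covariance of $V$ gives
\[
\bE[V^*FV]=\sum_s\tau_d(F\hat a_s)\hat b_s,\qquad\bE[VFV^*]=\sum_s\tau_d(F\hat b_s)\hat a_s.
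\]
Gaussian integration by parts in the first letter of $(V^*V)^{j+1}$ thus yields
\[
\bE\,\tau_d(\hat b(V^*V)^{j+1})=\sum_{i=0}^j\sum_s\bE\Big[\tau_d\big(\hat a_s(VV^*)^i\big)\,\tau_d\big(\hat b\hat b_s(V^*V)^{j-i}\big)\Big].
\]
Suppose that (2) holds for all exponents up to $j$ and for all $a$ and $b$, as it does for $j=0$. Then the right-hand side tends to
\[
\sum_{i=0}^jC_iC_{j-i}\sum_s\tau(a_s)\tau(b_sb)=C_{j+1}\tau(\sigma(1\otimes b))=C_{j+1}\tau(b).
\]
The argument for $VV^*$ is symmetric, so (2) follows by induction. Since $q$ has compact support and no atoms, (3) follows from (2) by the method of moments for positive $b$, and then by linearity for all $b$.
\end{proof}

We next describe the rounding rule. Fix $k\in\bN$ and let $w(x)=k^{-1}\min(\lfloor kx/2\rfloor,k-1)$ for $x\ge0$. The level sets of $w$ are $k$ intervals, each of positive $q$-measure, and $|w(x)-x/2|\le1/k$ on $[0,2]$.

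Given an invertible matrix $V$ with polar decomposition $V=Q|V|$, choose a Haar distributed orthonormal basis in each eigenspace of $w(|V|)$. Let $e_1,\ldots,e_d$ be the resulting basis of $\bC^d$, and let $w_j$ be the eigenvalue belonging to $e_j$. With independent fair signs, put
\[
\zeta_j=w_j\pm i\sqrt{1-w_j^2},\qquad U=Q\sum_{j=1}^d\zeta_je_je_j^*.
\]
Then $U$ is unitary, and its mean over the signs is $W=Qw(|V|)$.

\begin{lem}\label{lem:rounding}
Let $U$ be obtained from the Gaussian matrix $V$ by this rule, and let $\nu_d$ be its law.
\begin{enumerate}
\item We have $\limsup_dd^{-2}D(\nu_d\,\|\,\gamma_d)\le-\tau(\log\sigma)$.
\item For non-zero $a\in\B_\ell$ and $b\in\B_r$, with probability tending to one,
\[
\Big|\varphi_U(a\otimes b)-\tfrac14\tau(\sigma(a\otimes b))-\tfrac34\tau(a)\tau(b)\Big|\le\frac{4\|a\|\|b\|}k.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Multiplying $V$ on the left by a unitary multiplies $U$ on the left by the same unitary. Hence the rule, applied to $G$, produces a Haar unitary. Relative entropy does not increase under a Markov kernel, so $D(\nu_d\,\|\,\gamma_d)$ is at most the relative entropy of the law of $V$ with respect to that of $G$. The latter is $\Tr(\Sigma-1-\log\Sigma)$. Now use \eqref{eq:trace} and $\tau(\sigma)=1$.

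(2) Below, $o(1)$ denotes a term that tends to zero in probability. Let $(\alpha_{jl})$ and $(\beta_{jl})$ be the matrices of $Q^*\hat aQ$ and $\hat b$ in the basis $(e_j)$. Then
\[
\varphi_U(a\otimes b)=\frac1d\sum_{j,l}\overline{\zeta_j}\zeta_l\,\alpha_{jl}\beta_{lj}.
\]
Changing one sign changes $U$ by a matrix of rank one and norm at most $2$, so it changes this number by $O(1/d)$. By the Efron--Stein inequality, the variance over the signs is $O(1/d)$. Taking the mean over the signs, we obtain
\[
\varphi_U(a\otimes b)=\ang{W,\pi_d(a\otimes b)W}+\frac1d\sum_j(1-w_j^2)\alpha_{jj}\beta_{jj}+o(1).
\]

Let $P$ be the projection onto an eigenspace of $w(|V|)$. Given $V$, each $e_j$ in this eigenspace is uniformly distributed on its unit sphere. So $\beta_{jj}$ has conditional mean $\tau_d(\hat bP)/\tau_d(P)$ and conditional variance at most $\|b\|^2/\mathrm{rank}(P)$. By Lemma \ref{lem:gaussian}(3), $\tau_d(P)$ has a positive limit and this mean tends to $\tau(b)$. Hence $\frac1d\sum_j|\beta_{jj}-\tau(b)|=o(1)$. Since $\frac1d\sum_j(1-w_j^2)\alpha_{jj}=\tau_d(\hat a)-\tau_d(W^*\hat aW)$, it follows that
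\begin{equation}\label{eq:rounded}
\varphi_U(a\otimes b)=\ang{W,\pi_d(a\otimes b)W}+\tau(b)\big(\tau(a)-\ang{W,\pi_d(a\otimes1)W}\big)+o(1).
\end{equation}

By Lemma \ref{lem:gaussian}, the distribution of $|V|$ converges to $q$ weakly and with its second moment. Thus $\|W-V/2\|_2\le1/k+o(1)$ and $\|V/2\|_2=\frac12+o(1)$, while $\|W\|_2\le1$. Replacing $W$ by $V/2$ in \eqref{eq:rounded} therefore costs at most $3\|a\|\|b\|/k+o(1)$. After this replacement, Lemma \ref{lem:gaussian}(1) shows that the right-hand side tends to
\[
\tfrac14\tau(\sigma(a\otimes b))+\tau(b)\big(\tau(a)-\tfrac14\tau(a)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $O$ be an open neighbourhood of $\varphi$ and let $\eta>0$. By Lemma \ref{lem:approx}, there is an elementary density $\sigma$ such that $O$ contains $\frac14\tau(\sigma\,\cdot)+\frac34\tau$ and $-\tau(\log\sigma)\le\Lambda(\psi)+\eta$. The set $O$ contains a neighbourhood of this state defined by finitely many elementary tensors. So if $k$ is large, then Lemma \ref{lem:rounding}(2) gives $\nu_d(\Omega_d(O))\to1$ along any approximating sequence. In particular, $\Omega_d(O)$ is eventually non-empty.

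For every Borel set $\Omega$ we have $D(\nu_d\,\|\,\gamma_d)\ge-\nu_d(\Omega)\log\gamma_d(\Omega)-\log2$. Hence Lemma \ref{lem:rounding}(1) gives
\[
\limsup_d-d^{-2}\log\gamma_d(\Omega_d(O))\le-\tau(\log\sigma)\le\Lambda(\psi)+\eta.\qedhere
\]
\end{proof}

Together with Proposition \ref{prop:fubini}, this proves \eqref{eq:intro-lower}. The same inequality holds for $\chi$ when, for instance, $\bY$ is a single variable or a free semicircular family. Combining the two bounds determines the entropy deficit up to a constant factor. The constant depends neither on the marginals nor on the number of variables.

\begin{thm}\label{thm:two-sided}
Let $\frac34<\delta\le1$. If $\varphi$ is tempered and $\varphi\ge\delta\tau$, then
\[
\tfrac12\Lambda(\varphi)\le I_-(\varphi)\le I_+(\varphi)\le\Big(\frac{4\delta}{4\delta-3}\Big)^2\Lambda(\varphi)<\infty.
\]
If $\chi^\omega(\bX)$ and $\chi^\omega(\bY)$ are finite, then $\chi^\omega(\bX)+\chi^\omega(\bY)-\chi^\omega(\bX\sqcup\bY)$ satisfies the same two bounds.
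\end{thm}

\begin{proof}
Write $\rho=\rho_\varphi$. Since $\rho\ge\delta$, we have $\Lambda(\varphi)<\infty$. The state $\psi=4\varphi-3\tau\in\cS$ is tempered and has density $4\rho-3$. With $g(x)=x-1-\log x$ and $s=1-\tau(\rho)$, we have
\[
\Lambda(\varphi)=\tau(g(\rho))+s,\qquad\Lambda(\psi)=\tau(g(4\rho-3))+4s.
\]
The functions $g(4x-3)$ and $g(x)$ vanish at $x=1$ together with their first derivatives. On $[\delta,\infty)$, the ratio of their second derivatives is $(4x/(4x-3))^2$, which is at most $C=(4\delta/(4\delta-3))^2$. As $C\ge4$, we get $\Lambda(\psi)\le C\Lambda(\varphi)$. Now apply Theorems \ref{thm:upper} and \ref{thm:lower} and Proposition \ref{prop:fubini}.
\end{proof}

\section{Optimality of the Constants}
\label{sec:Optimal}

The constant $\frac12$ can be tested on the central limit distributions.

\begin{exam}
Let $(S_\ell,S_r)$ be a centred bi-free central limit pair with variances one and covariance $c\in(0,1)$. By \cite[Theorem 7.3]{CS2019},
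\[
\chi(S_\ell\sqcup S_r)=\chi(S_\ell)+\chi(S_r)+\tfrac12\log(1-c^2).
\]
Let $P_j$ be the orthonormal polynomials of the semicircle law. The Fock space model gives $\varphi(P_j(S_\ell)P_l(S_r))=\delta_{jl}c^j$. So at $x=2\cos\theta$ and $y=2\cos\theta'$ the density is
\[
\sum_jc^jP_j(x)P_j(y)=\frac{1-c^2}{|1-ce^{i(\theta+\theta')}|^2\,|1-ce^{i(\theta-\theta')}|^2}.
\]
The logarithm of the denominator is $-4\sum_{j\ge1}j^{-1}c^j\cos j\theta\cos j\theta'$. Under the semicircle law, $\cos j\theta$ has mean $-\frac12$ for $j=2$ and mean zero for every other $j\ge1$. Hence $\Lambda(\varphi)=-\log(1-c^2)-c^2/2$, and
\[
\chi(S_\ell\sqcup S_r)=\chi(S_\ell)+\chi(S_r)-\tfrac12\Lambda(\varphi)-\tfrac14c^2.
\]
Since $\Lambda(\varphi)\to\infty$ as $c\to1$, no larger constant is possible in Theorem \ref{thm:upper}, even with an additive error.
\end{exam}

The ratio $\frac14$ came from the fact that a circular element has norm twice its $2$-norm. The next lemma says that operator coefficients cannot reduce this factor. It is closely related to Lehner's formula \cite{L1999}.

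\begin{lem}\label{lem:circular}
Let $c_1,\ldots,c_k$ be a standard free circular family, and let $x_1,\ldots,x_k$ belong to a tracial von Neumann algebra $(\cP,\tau)$. Then $W=\sum_ic_i\otimes x_i$ satisfies $\|W\|\ge2\|W\|_2$.
\end{lem}

\begin{proof}
By scaling, it suffices to show that $\|W\|<1$ implies $\|W\|_2^2\le\frac14$. Let $E$ be the conditional expectation onto $\cP$, and put
\[
F=\sum_{j\ge0}E((WW^*)^j),\qquad F'=\sum_{j\ge0}E((W^*W)^j).
\]
Both elements are bounded and at least $1$. The moments of a circular family are sums over non-crossing pairings. Sorting the pairings by the partner of the first letter gives $F=1+(\sum_ix_iF'x_i^*)F$, and similarly for $F'$. That is,
\[
\sum_ix_iF'x_i^*=1-F^{-1},\qquad\sum_ix_i^*Fx_i=1-F'^{-1}.
\]
Now $\tau(x_i^*x_i)$ is the inner product of $F^{-1/2}x_iF'^{1/2}$ and $F^{1/2}x_iF'^{-1/2}$. By the Cauchy--Schwarz inequality,
\[
\|W\|_2^2=\sum_i\tau(x_i^*x_i)\le\tau\big(F^{-1}(1-F^{-1})\big)^{1/2}\,\tau\big(F'^{-1}(1-F'^{-1})\big)^{1/2}\le\tfrac14.\qedhere
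\]
\end{proof}

\begin{thm}\label{thm:sharp}
For every $0<\delta<\frac34$ there is a tracially bi-partite system with the following properties.
\begin{enumerate}
\item Each of $\bX$ and $\bY$ is a pair of free standard semicircular variables.
\item $\varphi=\tau(\rho\,\cdot)$, where $\rho$ is bounded and $\rho\ge\delta$.
\item For some $M$ and $\epsilon$, the set $\Gamma_R(\bX\sqcup\bY;M,d,\epsilon)$ is empty for every $d$.
\end{enumerate}
In particular, $\chi(\bX)$, $\chi(\bY)$ and $\Lambda(\varphi)$ are finite, but $\chi(\bX\sqcup\bY)=-\infty$.
\end{thm}

\begin{proof}
We first construct an example with matrix marginals. Choose $k\in\bN$ and $\theta<(1+k^{-1/2})^{-2}$ such that $(1-\delta)\theta>\frac14$. For each $p$, let $K_1,\ldots,K_k\in\M_p$ be a realization of independent Gaussian matrices, normalized like $G$. By \cite{HT2005}, we may choose these so that, as $p\to\infty$, the traces and norms of their $*$-polynomials converge to those of a standard circular family $c_1,\ldots,c_k$. Since $\sum_ic_ic_i^*$ and $\sum_ic_i^*c_i$ have norm $(1+\sqrt k)^2$, for large $p$ the matrices
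\[
H=\frac\theta k\sum_iK_iK_i^*,\qquad H'=\frac\theta k\sum_iK_i^*K_i
\]
are at most $1$. Their common normalized trace tends to $\theta<1$.

Identify $\M_p\otimes\M_p^{\op}$ with the operators on $\M_p$, and let $\tau$ be its normalized trace. Define
\[
\psi_p(T)=\frac\theta k\sum_i\ang{K_i,TK_i}+\frac{\tau\big(T\,\rL(1-H)\rR(1-H')\big)}{1-\tau_p(H)},\qquad\varphi_p=(1-\delta)\psi_p+\delta\tau.
\]
Both marginals of $\psi_p$ equal $\tau_p$. We claim that for some large $p$ there is no tracial von Neumann algebra $\cP_p$ with a unitary $U_p\in\M_p\otimes\cP_p$ satisfying
\begin{equation}\label{eq:factor}
\varphi_p(\rL(a)\rR(b))=(\tau_p\otimes\tau)\big(U_p^*(a\otimes1)U_p(b\otimes1)\big)\qquad\text{for all }a,b\in\M_p.
\end{equation}

Suppose that such unitaries exist for all large $p$. By linearity, \eqref{eq:factor} says that $\varphi_p(T)=\ang{U_p,(T\otimes1)U_p}$ for every operator $T$ on $\M_p$. Take $T=\ang{Z,\cdot}Z$ with $Z\in\M_p$. Since $\tau(T)=\|Z\|_2^2/p^2$, we get
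\begin{equation}\label{eq:coefficient}
\big\|(\tau_p\otimes\id)\big((Z^*\otimes1)U_p\big)\big\|_2^2=\frac{(1-\delta)\theta}k\sum_i|\ang{K_i,Z}|^2+O\big(\|Z\|_2^2/p^2\big).
\end{equation}
The tracial ultraproduct of the algebras $\M_p\otimes\cP_p$ contains $W^*(c_1,\ldots,c_k)\vnt\cP$, where $\cP$ is the ultraproduct of the $\cP_p$. Let $W$ be the conditional expectation of the unitary $(U_p)_p$ onto this subalgebra, so that $\|W\|\le1$. Applying \eqref{eq:coefficient} to $*$-polynomials in $K_1,\ldots,K_k$, we find that
\[
\big\|(\tau\otimes\id)\big((y^*\otimes1)W\big)\big\|_2^2=\frac{(1-\delta)\theta}k\sum_i|\tau(c_i^*y)|^2
\]
for every $*$-polynomial $y$ in $c_1,\ldots,c_k$. The left-hand side therefore vanishes whenever $y$ is orthogonal to all the $c_i$. It follows that $W=\sum_ic_i\otimes x_i$, where $x_i=(\tau\otimes\id)((c_i^*\otimes1)W)\in\cP$, and that $\|W\|_2^2=(1-\delta)\theta>\frac14$. This contradicts Lemma \ref{lem:circular} and proves the claim.

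Fix such a $p$. Let $\fM$ be the II$_1$ factor generated by a free semicircular pair $\bX$, let $\fN=\fM^{\op}$, and let $\bY=\bX^{\op}$. Choose a unital copy of $\M_p$ in $\fM$. Let $\rho\in\M_p\otimes\M_p^{\op}\subset\fM\vnt\fN$ be the density of $\varphi_p$, and put $\varphi=\tau(\rho\,\cdot)$. Then (1) and (2) hold.

Suppose that (3) fails. By taking direct sums we obtain microstates of every order with $d\to\infty$. These give two trace-preserving embeddings $\iota_1,\iota_2$ of $\fM$ into an ultraproduct of matrix algebras such that $\varphi(a\otimes b^{\op})=\tau(\iota_1(a)\iota_2(b))$. This identity holds for polynomials by construction, and for all $a,b\in\fM$ by normality. The ultraproduct is a II$_1$ factor. So it has the form $\iota_1(\M_p)\otimes\cP_p$, and the restrictions of $\iota_1$ and $\iota_2$ to $\M_p$ are unitarily conjugate. This gives \eqref{eq:factor}, a contradiction.
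\end{proof}

Our results have a purely finite-dimensional consequence. A unital, trace-preserving, completely positive map $\Psi$ on $\M_p$ is called a \emph{unital channel}. It is \emph{factorizable} \cite{AD2006, HM2011} if
\[
\Psi(a)=(\id\otimes\tau)(U^*(a\otimes1)U)
\]
for some tracial von Neumann algebra $\cP$ and some unitary $U\in\M_p\otimes\cP$. Watrous \cite{W2009} showed that $(1-\delta)\Psi+\delta\tau_p(\cdot)1$ is a mixture of automorphisms once $\delta\ge1-1/(p^2-1)$. For factorizability, the threshold does not tend to $1$ with the dimension.

\begin{cor}\label{cor:channels}
For every $p$ and every unital channel $\Psi$ on $\M_p$, the channel $\frac14\Psi+\frac34\tau_p(\cdot)1$ is a limit of channels that factorize through matrix algebras $\cP$, and in particular it is factorizable. For every $\delta<\frac34$ there are $p$ and $\Psi$ such that $(1-\delta)\Psi+\delta\tau_p(\cdot)1$ is not factorizable.
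\end{cor}

\begin{proof}
The formula $\psi(a\otimes b^{\op})=\tau_p(\Psi(a)b)$ identifies unital channels with states on $\M_p\otimes\M_p^{\op}$ whose marginals are $\tau_p$. All such states are tempered. For the first statement, apply Theorem \ref{thm:lower} to the approximating sequence obtained by amplifying a fixed set of generators of $\M_p$. A limit of factorizable channels is factorizable, by taking an ultraproduct. The second statement is the claim about \eqref{eq:factor}.
\end{proof}

\section{Pairs of von Neumann Algebras}
\label{sec:Pairs}

The value of $\Lambda(\varphi)$ depends on the state, but its finiteness has a consequence for the correspondence $\cH_\varphi$ alone. That correspondences singular to the coarse one limit free entropy is the theme of \cite{V1996, H2018}. In the bi-free setting we obtain a statement of this kind together with its converse.

\begin{thm}\label{thm:correspondence}
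\leavevmode
\begin{enumerate}
\item If $I_-(\varphi)<\infty$, and in particular if $\chi(\bX\sqcup\bY)>-\infty$, then $\cH_\varphi$ contains the coarse correspondence.
\item Let $\cH$ be a tempered correspondence such that $\cH^{\oplus\infty}$ contains the coarse correspondence. Then there is $\varphi'\in\cS$ with $\cH_{\varphi'}^{\oplus\infty}\cong\cH^{\oplus\infty}$ and $I_+(\varphi')\le\log5$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Theorem \ref{thm:upper}, $\Delta(\rho_\varphi)>0$, so $\rho_\varphi$ has full support. The GNS space of $\tau(\rho_\varphi\,\cdot)$ is then all of $L^2(\fM\vnt\fN)$. It embeds in $\cH_\varphi$ because $\tau(\rho_\varphi\,\cdot)\le\varphi$.

(2) The functionals that a vector of $\cH$ defines on $\fM$ and on $\fN$ have densities in $L^1(\fM)$ and $L^1(\fN)$. Cutting the vector by spectral projections of these densities shows that the vectors for which both are bounded are dense in $\cH$. So we can choose vectors $\xi_j$ with dense span such that the marginals of $\psi_0=\sum_j\ang{\xi_j,\cdot\,\xi_j}$ have densities $a,b\le\frac12$. Put
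\[
\psi=\psi_0+\frac{\tau\big(((1-a)\otimes(1-b))\,\cdot\big)}{\tau(1-a)}\in\cS,\qquad\varphi'=\tfrac15\psi+\tfrac45\tau.
\]
Both $\psi$ and $\varphi'$ are vector states of $\cH^{\oplus\infty}$, so they are tempered. Also $\varphi'$ dominates a positive multiple of the vector functional of each $\xi_j$. Hence each of $\cH_{\varphi'}^{\oplus\infty}$ and $\cH^{\oplus\infty}$ embeds in the other, and they are isomorphic.

Finally, $\varphi'=\frac14\psi'+\frac34\tau$ with $\psi'=\frac45\psi+\frac15\tau$. Since $\Lambda(\psi')\le\log5$, Theorem \ref{thm:lower} completes the proof.
\end{proof}

For example, suppose that $\fM$ is a II$_1$ factor and that $\fN$ is its commutant in a module of finite dimension. The coarse correspondence has infinite dimension over $\fM$. So the bi-free entropy is $-\infty$ for every choice of generators and every vector that induces both traces.

To pass to ordinary free entropy, call a pair of self-adjoint tuples $(\bX',\bY')$ in a tracial von Neumann algebra a \emph{lift} of $\varphi$ if
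\[
\tau(X'_{i_1}\cdots X'_{i_p}Y'_{j_q}\cdots Y'_{j_1})=\varphi(X_{i_1}\cdots X_{i_p}Y_{j_1}\cdots Y_{j_q})
\]
for all choices of indices. Every lift satisfies $\chi(\bX',\bY')\le\chi(\bX\sqcup\bY)$ by \cite[Theorem 2.7]{CS2019}. A routine compactness argument shows that equality is attained, as was asked in \cite[Question 10.1]{CS2019}.

\begin{prop}\label{prop:lift}
If $\chi(\bX\sqcup\bY)>-\infty$, then some lift satisfies $\chi(\bX',\bY')=\chi(\bX\sqcup\bY)$.
\end{prop}

\begin{proof}
The tracial laws of $n+m$ self-adjoint variables of norm at most $R$ form a compact space, and the laws of lifts form a closed subset $K$. Suppose that every law in $K$ has free entropy less than $\chi(\bX\sqcup\bY)$. Then $K$ is covered by finitely many open sets, for each of which the normalized logarithmic volume of the matrix tuples with law in that set has $\limsup$ less than $\chi(\bX\sqcup\bY)$. By compactness, for large $M$ and small $\epsilon$, the law of every element of $\Gamma_R(\bX\sqcup\bY;M,d,\epsilon)$ lies in one of these sets. This contradicts the definition of $\chi(\bX\sqcup\bY)$.
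\end{proof}

\begin{cor}
Let $\bX'$ and $\bY'$ be any self-adjoint tuples in a tracial von Neumann algebra, and let $\rho$ be the density of the state $a\otimes b^{\op}\mapsto\tau(ab)$ on $W^*(\bX')\odot W^*(\bY')^{\op}$. Then
\[
\chi(\bX',\bY')\le\chi(\bX')+\chi(\bY')+\tfrac12\log\Delta(\rho).
\]
Conversely, suppose that $\chi^\omega(\bX)$ and $\chi^\omega(\bY)$ are finite. Then every tempered $\varphi\in\cS$ with $\varphi\ge\delta\tau$ for some $\delta>\frac34$ has a lift of finite free entropy.
\end{cor}

\begin{proof}
For the first part, apply Theorem \ref{thm:upper} to the left action of $\bX'$ and the right action of $\bY'$ on $L^2$. The pair $(\bX',\bY')$ is a lift of this system. For the second, combine Theorem \ref{thm:two-sided}, the inequality $\chi\ge\chi^\omega$, and Proposition \ref{prop:lift}.
\end{proof}

\section{Unitary Matrix Integrals}
\label{sec:Integrals}

For a self-adjoint $t\in\B$ and an approximating sequence, consider the free energy
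\[
F_d(t)=\frac1{d^2}\log\int_{U(d)}\exp\big(d^2\varphi_U(t)\big)\,d\gamma_d(U).
\]
If $t=\sum_sa_s\otimes b_s$, then the exponent is $d^2\sum_s\tau_d(U^*\hat a_sU\hat b_s)$. A single term gives the Harish-Chandra--Itzykson--Zuber integral. For general $t$ we compare $F_d(t)$ with the value of a concave maximization problem,
\[
\G(t)=\sup_{\psi\in\cS}\big(\psi(t)+\log\Delta(\rho_\psi)\big).
\]
No smallness of $t$ is required.

\begin{thm}\label{thm:free-energy}
Suppose that $\fM$ or $\fN$ is amenable. For every self-adjoint $t\in\B$ with $\tau(t)=0$, and every approximating sequence,
\[
\G(t/4)\le\liminf_dF_d(t)\le\limsup_dF_d(t)\le\tfrac12\G(2t).
\]
\end{thm}

\begin{proof}
Every $\psi\in\cS$ is tempered. Apply Theorem \ref{thm:lower} to the neighbourhood of $\frac14\psi+\frac34\tau$ consisting of the states $\varphi'$ with $\varphi'(t)>\frac14\psi(t)-\epsilon$. This gives $\liminf_dF_d(t)\ge\psi(t/4)-\epsilon-\Lambda(\psi)$, and the first inequality follows.

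For the last inequality, let $\kappa>\frac12\G(2t)$. Each $\psi\in\cS$ satisfies $\psi(t)-\frac12\Lambda(\psi)<\kappa$. By Theorem \ref{thm:upper}, it has a neighbourhood $O$ for which $\Omega_d(O)$ contributes at most $e^{\kappa d^2}$ to the integral when $d$ is large. The marginals of $\varphi_U$ do not depend on $U$, so each state outside $\cS$ has a neighbourhood for which $\Omega_d(O)$ is eventually empty. Finitely many of these neighbourhoods cover the state space of $\B$.
\end{proof}

\begin{rem}
Replace $t$ by $\beta t$ and let $\beta\to\infty$. Since $\Lambda$ is finite at $(1-\epsilon)\psi+\epsilon\tau$ for every $\psi\in\cS$, we obtain
\[
\tfrac14\max_{\psi\in\cS}\psi(t)\le\liminf_d\max_U\varphi_U(t)\le\limsup_d\max_U\varphi_U(t)\le\max_{\psi\in\cS}\psi(t).
\]
This is a Grothendieck inequality for Hermitian forms of trace zero in one unitary variable. The constant $\frac14$ is optimal. To see this, separate the state $\varphi_p$ from the proof of Theorem \ref{thm:sharp} from the closed convex set of factorizable states. The corresponding commutative problem, with signs in place of unitaries, has no dimension-free constant \cite{AMMN2006}.
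\end{rem}

\section{Open Questions}
\label{sec:Ques}

The constant in Theorem \ref{thm:two-sided} tends to $16$ as $\delta\to1$, and we do not expect this to be optimal. For the semicircular pairs of Section \ref{sec:Optimal}, the ratio of the entropy deficit to $\Lambda(\varphi)$ tends to $1$ as $c\to0$.

\begin{ques}
Do $I_\pm(\varphi)/\Lambda(\varphi)$ tend to $1$ as $\delta\to1$, uniformly over tempered $\varphi\ne\tau$ with $\varphi\ge\delta\tau$?
\end{ques}

In the range of Theorem \ref{thm:two-sided}, the choice of microstates for the marginals and the choice of matrix sizes change the orbital entropy by at most a bounded factor. We have not shown that they leave it unchanged.

\begin{ques}
Is $I_-(\varphi)=I_+(\varphi)$ for tempered $\varphi$ with $\varphi\ge\delta\tau$ and $\delta>\frac34$?
\end{ques}

Finally, the approximation of factorizable channels by matrices is tied to the Connes embedding problem \cite{HM2015}, which has a negative answer \cite{JNVWY2020}.

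\begin{ques}
For every $\delta<\frac34$, is there a factorizable channel of the form $(1-\delta)\Psi+\delta\tau_p(\cdot)1$ that is not a limit of channels factorizing through matrix algebras?
\end{ques}

By Corollary \ref{cor:channels}, there is no such channel for $\delta\ge\frac34$.

\end{document}
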